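\documentclass[envcountsame,oribibl]{llncs}
\usepackage{amsmath,amsfonts}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title{Using an identity of ideals to define rings of algebraic integers
from elliptic curves of stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Defining rings of algebraic integers by an identity of ideals}
\institute{}

\maketitle

\begin{abstract}
B.~Poonen proved that if $F \subseteq K$ are number fields and some elliptic
curve over $F$ has rank one over both, then $\OO_F$ is diophantine over
$\OO_K$. We give a short proof, valid for any positive rank. It needs neither
the congruences nor the upper bounds on algebraic integers that earlier proofs
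use. The curve supplies an identity between ideals, and the ideals
$(\mu),(\mu+1),\dots$ of boundedly many translates decide whether an element
$\mu \in \OO_K$ lies in $F$.
\end{abstract}

\section{Introduction}
\label{introduction}

The tenth of the problems that D.~Hilbert proposed in 1900 calls for a
procedure telling whether a polynomial with integer coefficients has a zero in
integers. Seventy years later, Ju.~Matijasevi\v{c}~\cite{Mat70} completed the
work of M.~Davis, H.~Putnam, and J.~Robinson~\cite{DPR61} and proved that no
algorithm does this.

The usual way to carry this result to another commutative ring $R$ rests on the
following notion. A subset $S$ of $R^k$ is {\em diophantine over $R$}, or has a
{\em diophantine definition over $R$}, if there are polynomials
$p_1,\dots,p_e$ with coefficients in $R$ such that
$$S = \{\, a \in R^k : (\exists x \in R^l)\; p_1(a,x)=\dots=p_e(a,x)=0 \,\}.$$
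If $R$ is the ring of integers of a number field, one can always take $e=1$:
for a nonsquare $d \in R$, the system $p=q=0$ is equivalent to $p^2-dq^2=0$.
If $\Z$ is diophantine over such a ring $R$, then an algorithm for equations
over $R$ would yield one for equations over $\Z$, so Hilbert's Tenth Problem
over $R$ is undecidable.

This article concerns rings of integers only. Their history is told
in~\cite{KP26}. For the field $\Q$, see the recent preprints~\cite{OAI26}
and~\cite{BB26}.

\section{Hilbert's Tenth Problem and elliptic curves of stable rank}
\label{stablerank}

Write $\OO_K$ for the ring of integers of a number field $K$. J.~Denef and
L.~Lipshitz~\cite{DL78} conjectured that $\Z$ is always diophantine over
$\OO_K$. Pell equations settled this for totally real fields, for their
quadratic extensions, and for fields with one complex
place~\cite{Den80,DL78,Phe88,Shl89}. The general case was proved by P.~Koymans
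and C.~Pagano~\cite{KP24}, and by L.~Alp\"oge, M.~Bhargava, W.~Ho, and
A.~Shnidman~\cite{ABHS26}; D.~Zywina~\cite{Zyw25} gave a third proof. Each of
them constructs elliptic curves or abelian varieties whose rank does not grow
in a given quadratic extension, and then applies a version of the theorem
below. Here $\rk E(F)$ is the rank of the group $E(F)$, which is finitely
generated by the Mordell-Weil Theorem.

\begin{theorem}
\label{main}
Let $K/F$ be an extension of number fields, and let $E$ be an elliptic curve
over $F$ with $\rk E(F) = \rk E(K) > 0$. Then $\OO_F$ is diophantine over
$\OO_K$.
\end{theorem}

\begin{corollary}
In the situation of Theorem~\ref{main}, if $\Z$ is diophantine over $\OO_F$,
then it is diophantine over $\OO_K$, and Hilbert's Tenth Problem over $\OO_K$
is undecidable.
\end{corollary}

\begin{proof}
Take a definition of $\Z$ over $\OO_F$, and use Theorem~\ref{main} to confine
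each of its variables to $\OO_F$.
\qed
\end{proof}

The rank one case of Theorem~\ref{main} is the main theorem of
B.~Poonen's article~\cite{Poo02}. G.~Cornelissen, T.~Pheidas, and
K.~Zahidi~\cite{CPZ05} proved a variant. The passage to all positive ranks is
due independently to Poonen and to A.~Shlapentokh~\cite{Shl08}, and the passage
to abelian varieties to B.~Mazur, K.~Rubin, and Shlapentokh~\cite{MRS24}.
Thus only the proof given here is new.

The earlier proofs follow what Shlapentokh~\cite{Shl00} calls the weak version
of the vertical method: an element $\mu \in \OO_K$ lies in $F$ if it is
congruent to an element of $F$ modulo an ideal of $\OO_F$ that is much larger
than $\mu$. In~\cite{Poo02} this is arranged by means of canonical heights,
diophantine approximation, and formal groups. The simplest proof that we know
in the literature, and the closest to ours, is Poonen's later
one~\cite{Poo25}. Even when specialized to elliptic curves, it has to construct
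a diophantine subset of $F$ that approximates every integer at any finite set
of primes, and to extract from that subset first a modulus and then a residue.
It then shows by an estimate of norms, with cases according to the size of
$\mu$, that the modulus is large enough.

Our proof has no modulus and no residue, and it never bounds $\mu$ from above.
We ask the curve to certify only that the {\em ideal} $(\mu)^2$ comes from $F$.
For this it is enough to write the ideal as a quotient of two ideals with
generators in $F$, and Lemma~\ref{identity} does so by an explicit formula when
$\mu$ is a positive integer. Passing to ideals loses a unit, but
Lemma~\ref{translates} shows that a few translates of $\mu$ make up for the
loss. These two lemmas are essentially the whole proof. The price is a larger
number of variables, since each translate gets its own pair of points.

We have not seen this route taken before, but several of its ingredients are
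borrowed. From~\cite{Poo02} we take the conventions of
Section~\ref{preliminaries}, the subgroup $rE(K)$, the comparison of $x(P)$
with $x(mP)$ for a point $P$ that is $\pp$-adically near the origin, and the
last step with an integral basis. Consecutive translates are an old device for
bounding algebraic integers (see~\cite{Shl00}). The choice of a translate with
no small conjugate, and the use of a norm to compare an element with its Galois
conjugate, both occur in Lemma~3.2 of~\cite{Poo25}.

\subsection{Preliminaries on diophantine conditions over $\OO_K$}
\label{preliminaries}

We write $(x_1,\dots,x_k)$ for the fractional ideal
$x_1\OO_K+\dots+x_k\OO_K$. The next lemma is standard;
see~\cite{DL78,Poo02,Poo25}.

\begin{lemma}
\label{language}
A diophantine definition over $\OO_K$ may make use of inequations, of variables
ranging over $K$, and of equalities $(x_1,\dots,x_k)=(y_1,\dots,y_l)$.
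\end{lemma}

\begin{proof}
An element $c \in \OO_K$ is nonzero if and only if $(2u-1)(3u-1)=cv$ for some
$u,v \in \OO_K$. Indeed, $1/2$ and $1/3$ are not integral, while for $c \ne 0$
the Chinese Remainder Theorem provides $u$, because $2$ or $3$ is invertible
modulo any given power of a prime ideal. A variable ranging over $K$ can
therefore be replaced by a fraction with nonzero denominator. Finally, two
ideals are equal if and only if the generators of each are $\OO_K$-linear
combinations of those of the other.
\qed
\end{proof}

\subsection{Ideals of consecutive translates in $\OO_K$}

Put $n=[K:\Q]$. Say that a nonzero fractional ideal of $K$ {\em comes from $F$}
if it is generated by elements of $F$. These ideals form a group, the image of
the homomorphism $I \mapsto I\OO_K$ on nonzero fractional ideals of $F$.

\begin{lemma}
\label{translates}
Let $\mu \in \OO_K$. If the ideal $(\mu+j)^2$ comes from $F$ for
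$j=0,1,\dots,7n+1$, then $\mu \in \OO_F$.
\end{lemma}

\begin{proof}
Embed $K$ in a finite Galois extension $L \subset \C$ of $\Q$. The number $\mu$
has at most $n$ conjugates, and a closed disk of radius $3$ contains at most
$7$ rational integers. So for some $j \in \{0,\dots,7n\}$, all conjugates of
$\mu+j$ have absolute value greater than $3$. Then all conjugates of
$$z := \frac{\mu+j+1}{\mu+j} = 1+\frac{1}{\mu+j}$$
are at distance less than $1/3$ from $1$.

Let $\sigma \in \Gal(L/F)$. The ideal $(z)^2$ comes from $F$, so $z^2$ and
$\sigma(z)^2$ generate the same fractional ideal of $L$. Hence $\sigma(z)/z$ is
a unit, and $\delta:=\sigma(z)/z-1$ lies in $\OO_L$. For every
$\tau \in \Gal(L/\Q)$,
$$|\tau(\delta)| = \frac{|\tau\sigma(z)-\tau(z)|}{|\tau(z)|}
   < \frac{2/3}{2/3} = 1.$$
The rational integer $N_{L/\Q}(\delta)$ must then be $0$, so $\sigma(z)=z$.
As $\sigma$ was arbitrary, $z \in F$, and therefore $\mu \in F$.
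\qed
\end{proof}

\subsection{Ideals generated by $x$-coordinates of points on an elliptic curve}

Let $E$ be as in Theorem~\ref{main}, with origin $O$ and equation
$y^2=x^3+ax+b$, where $a,b \in \OO_F$. We need the classical multiplication
formula (Section~3.2 of~\cite{Was08}, or Exercise~3.7 of~\cite{Sil92}). It says
that for each $m \ge 1$ there are polynomials
$$f_m = x^{m^2} + (\text{lower terms}), \qquad
  g_m = m^2 x^{m^2-1} + (\text{lower terms})$$
in $\OO_F[x]$ such that a point $P \ne O$ satisfies $mP \ne O$ exactly when
$g_m(x(P)) \ne 0$, and in that case
\begin{equation}
\label{multiplication}
x(mP) = \frac{f_m(x(P))}{g_m(x(P))}.
\end{equation}

Since the two ranks agree, the index $r:=(E(K):E(F))$ is finite, and
$rE(K) \subseteq E(F)$. Thus
$$X := \{\, x(P) : P \in rE(K)-\{O\} \,\}$$
is a subset of $F$. By Lemma~\ref{language}, a diophantine definition may use
variables ranging over $X$, because $t \in X$ if and only if there are
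$x,y \in K$ with $y^2=x^3+ax+b$, $g_r(x) \ne 0$, and $t\,g_r(x)=f_r(x)$.

\begin{lemma}
\label{identity}
For every integer $m \ge 1$, there exist $t,u \in X$ such that
$$(1,\,u,\,t^2) = m^2\,(1,\,u,\,tu).$$
\end{lemma}

\begin{proof}
For each prime $\pp$ of $\OO_K$, fix a $\pp$-adic absolute value
$|\cdot|_\pp$, with completion $K_\pp$. Let $P_0 \in rE(K)$ have infinite
order. In the compact group $\prod_{\pp \mid m} E(K_\pp)$, the sequence
$P_0,2P_0,3P_0,\dots$ has a convergent subsequence, whose successive
differences tend to $O$. Since $x$ has a pole at $O$, some positive multiple
$P$ of $P_0$ satisfies
\begin{equation}
\label{near}
|m^2 x(P)|_\pp > 1 \quad \text{for all } \pp \mid m.
\end{equation}
Put $t=x(P)$ and $u=x(mP)$. Now let $\pp$ be any prime, and omit it from the
notation. We must check that
$$\max\{1,|u|,|t|^2\} = |m|^2 \max\{1,|u|,|tu|\}.$$

If $|t| \le 1$, then $|m|=1$ by~\eqref{near}, and both sides equal
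$\max\{1,|u|\}$.

If $|t|>1$, then $|m^2t|>1$, whether or not $\pp$ divides $m$. So the leading
terms of $f_m(t)$ and $g_m(t)$ strictly dominate the others,
and~\eqref{multiplication} gives $|u|=|t|/|m|^2$. Hence $1<|u|<|t|^2$, and both
sides equal $|t|^2$.
\qed
\end{proof}

\subsection{Diophantine definition of $\OO_F$ over $\OO_K$}
\label{definition}

\noindent
{\em Proof of Theorem~\ref{main}.}
Let $S$ consist of those $\mu \in \OO_K$ for which there are $t_j,u_j \in X$
satisfying
\begin{equation}
\label{system}
(1,\,u_j,\,t_j^2) = (\mu+j)^2\,(1,\,u_j,\,t_ju_j)
\qquad \text{for } j=0,1,\dots,7n+1.
\end{equation}
By Lemma~\ref{language}, $S$ is diophantine over $\OO_K$. By
Lemma~\ref{identity}, it contains every positive integer. If $\mu \in S$,
then~\eqref{system} exhibits each $(\mu+j)^2$ as a quotient of two ideals that
come from $F$, so $\mu \in \OO_F$ by Lemma~\ref{translates}. Consequently, if
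$\beta_1,\dots,\beta_d$ is an integral basis of $F$, then
$$\OO_F = \{\, (s_1-s_1')\beta_1+\dots+(s_d-s_d')\beta_d : s_i,s_i' \in S \,\},$$
and the right side is diophantine over $\OO_K$.
\qed

\subsection{Abelian varieties}

This section is not needed for Theorem~\ref{main}. It shows that the method
also recovers the theorem of~\cite{MRS24} for number fields, which is the
statement proved in~\cite{Poo25}. The idea of working modulo the square of the
ideal of the zero section is taken from~\cite{MRS24}.

\begin{proposition}
Theorem~\ref{main} remains true with an abelian variety $A$ over $F$ in place
of $E$.
\end{proposition}

\begin{proof}
Let $r=(A(K):A(F))$. The N\'eron model $\cA$ of $A$ is a smooth
quasi-projective commutative group scheme over $\OO_F$ with $\cA(\OO_F)=A(F)$;
see Sections 1.4 and~6.4 of~\cite{BLR90}. For $P \in A(F)$, let
$D(P) \subseteq \OO_F$ be the ideal of the subscheme on which the sections $P$
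and $O$ agree. It is nonzero if $P \ne O$. Fix an immersion of $\cA$ in a
projective space over $\OO_F$. If $P$ and $O$ have homogeneous coordinates
$p_i$ and $o_i$ in $K$, then $D(P)\OO_K$ is the quotient of the ideal generated
by all $p_io_k-p_ko_i$ by the ideal generated by all $p_io_k$. Also, the graph
of multiplication by $r$ on $A$ is cut out by polynomial equations. So by
Lemma~\ref{language}, the following condition on $\nu \in \OO_K$ is
diophantine: there are $P,Q \in rA(K)$ with $P \ne O$ and
\begin{equation}
\label{abelian}
\bigl(D(Q)+D(P)^2\bigr)\OO_K = \nu\, D(P)\OO_K.
\end{equation}
It implies that $(\nu)$ comes from $F$. If every integer $m \ge 1$ satisfies
it, then we can impose it on $\nu=\mu,\dots,\mu+7n+1$ and conclude as in
Section~\ref{definition}.

Since $rA(K)$ is infinite and $\cA(\OO_F/m\OO_F)$ is finite, some $P \ne O$ in
$rA(K)$ has $D(P) \subseteq m\OO_F$. Let $\pp$ be a prime of $\OO_F$ dividing
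$D(P)$, and let $z_1,\dots,z_g$ generate the ideal $J$ of the zero section in
the local ring of $\cA$ at the reduction of $O$ modulo $\pp$. Locally at $\pp$,
the $z_i(P)$ generate $D(P)$ and the $z_i(mP)$ generate $D(mP)$.
Multiplication by $m$ on $\cA$ acts on $J/J^2$ as the scalar $m$, so
$z_i(mP) \equiv m z_i(P)$ modulo $D(P)^2$. Hence
$$D(mP)+D(P)^2 = mD(P)+D(P)^2$$
holds at $\pp$. At primes not dividing $D(P)$, both sides are the unit ideal.
The right side equals $mD(P)$, so~\eqref{abelian} holds with $\nu=m$ and
$Q=mP$.
\qed
\end{proof}

\subsection{Questions}

\begin{enumerate}
\item How many consecutive translates does Lemma~\ref{translates} really need
for fields of degree at most $n$? We used $7n+2$. For $n \ge 2$, at least $n+1$
are necessary: a solution $\mu$ of $\mu(\mu+1)\cdots(\mu+n-1)=1$ is irrational,
although all $n$ factors are units.

\item Suppose that one is given only an infinite subset of $F$ that is
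diophantine over $\OO_K$, with no group law. Is there a comparably direct way
to build from it a diophantine definition of $\OO_F$?
\end{enumerate}

\end{document}
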